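# Truncated and rescaled virial expansions and demixing in highly asymmetric hard-sphere mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The demixing predicted by virial expansions for a binary mixture of additive hard spheres is determined analytically in the limit of small size ratio $\gamma$. When the expansion is rescaled by the Percus–Yevick factor and is exact through any fixed order $N\ge4$, the critical pressure grows as $\gamma^{-2-1/\max(4,N-2)}$, with an explicit amplitude. At fourth and fifth order the instability is an artifact of the rescaling. From the seventh order on it is caused by depletion, and the exact virial coefficients become negative. When $N$ grows faster than $\ln(1/\gamma)$ but more slowly than any power of $1/\gamma$, the rescaling ceases to matter. Below a fixed packing fraction, bare and rescaled expansions then lose stability at the same reduced pressure, $(2/\pi)\gamma^{-2}\ln(1/\gamma)$. This threshold is set by close-packed aggregates of large spheres. It is half the pressure at which fluid–fluid criticality would be expected.

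---

A mixture of hard spheres has no energy scale, so any tendency of its components to separate is entropic. For additive spheres the Percus–Yevick (PY) theory gives complete miscibility [1], whereas the Rogers–Young closure gives an instability at large size disparity [2]. Simulations point to a fluid–fluid transition that is metastable with respect to freezing [3], and its critical point has been located for particular size ratios [4].

The virial series offers a route whose input is exact. Coussaert and Baus [5] rescaled it with the PY factor and obtained demixing at very high pressure. López de Haro and Tejero [6] compared this scheme with plain truncation, through sixth order (see also Ref. [7]). Adding coefficients raised the critical pressure in the plain scheme and lowered it in the rescaled one. They attributed the discrepancy to the PY factor and left its resolution to the calculation of more coefficients. Plain truncation was later taken to eighth order [8]. The resulting critical pressures grow roughly as the square of the order, and similar ones appear when the small spheres are points, although that mixture does not demix [9]. On the rigorous side, convergent expansions have been obtained by first integrating out the small spheres [10,11]. At a fixed density of large spheres, their conditions require a small-sphere packing fraction of order $\gamma^2$.

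Here we treat all orders at once, for $\gamma\to0$. We obtain the critical point of the rescaled scheme at every fixed order and identify what produces it. We then prove that at high order the two schemes have a common threshold, and we compute it. The proof also extends the convergence of the virial series to small-sphere packing fractions $(1/3-o(1))\gamma\ln(1/\gamma)$.

We take diameters $\sigma_1=1$ and $\sigma_2=\gamma$, and measure volumes in units of $\pi/6$. In terms of the packing fractions $\eta_i$, the number densities are $\rho_1=\eta_1$ and $\rho_2=\gamma^{-3}\eta_2$. We put $\rho=\rho_1+\rho_2$, $x=\rho_1/\rho$ and $\eta=\eta_1+\eta_2$. The free-energy density, in units of $k_BT$, is

$$
F=\sum_i\rho_i(\ln\rho_i-1)+F^{\rm ex},\qquad F^{\rm ex}=\sum_{m+n\ge2}c_{mn}(\gamma)\,\eta_1^m\eta_2^n. \tag{1}
$$

The terms with $m+n=N$ add up to $B_N(x,\gamma)\rho^N/(N-1)$, where $B_N$ is the $N$th virial coefficient. The pressure is $P=\sum_i\rho_i\,\partial F/\partial\rho_i-F$, and the usual reduced pressure is $p\sigma_1^3/k_BT=6P/\pi$. The reduced virial coefficients of the pure fluid are $b_2=4$, $b_3=10$, $b_4=18.36\ldots$, and so on.

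Let $T_N$ denote the Taylor polynomial of total degree $N$ in the densities. For a real exponent $a$, define

$$
P_N=\frac{T_N[(1-\eta)^aP]}{(1-\eta)^a},\qquad
F_N^{\rm ex}=\int_0^1\frac{P_N(\tau\rho_1,\tau\rho_2)-\tau\rho}{\tau^2}\,d\tau . \tag{2}
$$

Plain truncation is $a=0$, and the scheme of Ref. [5] is $a=3$. A state is *stable* if the matrix

$$
H_{ij}=\delta_{ij}+\sqrt{\rho_i\rho_j}\,\frac{\partial^2F_N^{\rm ex}}{\partial\rho_i\partial\rho_j}
$$

is positive definite. Fix a maximal packing fraction $\bar\eta<1$. At each composition, compress the mixture from zero density and record the first state with $\eta\le\bar\eta$ that is not stable, if there is one. The pressure increases up to that state. We denote by $p_N^*$ the infimum of $6P_N/\pi$ over the recorded states. This is the lowest spinodal pressure, which is how the lower critical consolute point is located [9].

To state the result at fixed order, let $\chi_N(\eta)=dP_N/d\eta$ for the pure fluid of large spheres, and put

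$$
A_n=\frac{12\,(3/2)^n}{(2n+1)\,n!},
$$

$$
\begin{aligned}
G_N(\eta)={}&\mathbf 1_{N\ge6}\,(N-1)A_{N-2}\,\eta^2(1-\eta)^{N-2}\int_0^1\frac{\tau^{N-2}\,d\tau}{(1-\tau\eta)^3}\\
&-\mathbf 1_{N\le6}\,(19-b_4)\,\eta^{N-3}(1-\eta)^4\int_0^1\frac{\tau^{N-1}\,d\tau}{(1-\tau\eta)^4}.
\end{aligned}\tag{3}
$$

**Theorem 1.** *Let $a=3$, fix $N\ge4$, and put $\ell=\max(4,N-2)$. Suppose that $\chi_N>0$ on $[0,\bar\eta]$, and that $\bar\eta\ge1/2$ if $N=5$. Then, as $\gamma\to0$,*

$$
p_N^*=\frac6\pi\,M_N^{-1/\ell}\,\gamma^{-2-1/\ell}\,[1+o(1)],\qquad
M_N=\max_{0\le\eta\le\bar\eta}\frac{\eta\,G_N''(\eta)}{\chi_N(\eta)}>0. \tag{4}
$$

*If the maximum is attained only at a point $\hat\eta<\bar\eta$, then $p_N^*$ belongs to a critical consolute point, at which $\eta_1\to\hat\eta$ and $x_c\,p_N^*\to(6/\pi)\hat\eta/(1-\hat\eta)$.*

The condition on $\chi_N$ says that the approximation leaves the pure fluid stable. It holds for every $N$ if $\bar\eta$ is small. For the orders $N=4,5,6$ used in Refs. [5,6] it holds up to close packing. Indeed, with the known $b_5\approx28.22$ and $b_6\approx39.82$, the numerators in Eq. (2) are the partial sums of $\eta+\eta^2+\eta^3-0.64\eta^4-0.87\eta^5+0.24\eta^6$, which increase on $[0,3/4]$.

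For high orders, write

$$
L=\ln(1/\gamma),\qquad p_\star=\frac2\pi\,\gamma^{-2}L. \tag{5}
$$

**Theorem 2.** *There is an absolute constant $\eta_0>0$ with the following properties. Fix any real $a$, and let $\gamma\to0$ with $N/L\to\infty$.*

*(i) If $\bar\eta\le\eta_0$, then $\liminf p_N^*/p_\star\ge1$.*

*(ii) If $N\le\gamma^{-\zeta-o(1)}$ for some $\zeta\ge0$, then for every $\bar\eta$ we have $\limsup p_N^*/p_\star\le\kappa$. Here $\kappa\ge1$ solves $(\kappa-1)/\ln\kappa=1+2\zeta/3$, with $\kappa=1$ for $\zeta=0$.*

*In particular, $p_N^*/p_\star\to1$ for every $a$ when $\bar\eta\le\eta_0$ and $\ln N=o(L)$.*

Both proofs begin by integrating out the small spheres, as in Ref. [10]. Throughout, $\gamma$ is small and constants do not depend on it. The activities are $z_1$ and $z_2$, and we use the variables

$$
u=\eta_2/\gamma,\qquad y=\frac{u}{1-\eta_1},\qquad s=\gamma^2z_2 .
$$

The variable $s$ may be complex, with $|s|=O(L)$.

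Let $\nu=\sum_k\nu_k$ be the Mayer measure on clusters $\Gamma$ of small spheres. The density of $\nu_k$ is $z_2^k/k!$ times the sum over connected Mayer graphs on $k$ points. The logarithm of the small-sphere partition function in a region is the $\nu$-measure of the clusters contained in it. A cluster of $k$ points has diameter at most $(k-1)\gamma$. The tree-graph inequality [12] bounds the sum over connected graphs by the sum over trees, which gives, for any set $S$,

$$
|\nu_k|\{\Gamma\text{ meets }S\}\le|S|\,\gamma^{-2}|s|\,(8e\gamma|s|)^{k-1}. \tag{6}
$$

Each large sphere excludes the small centers from a ball of radius $(1+\gamma)/2$. Let $w(s)$ be the $\nu$-measure of the clusters meeting one such ball, and let $P_0(s)$ be the pressure of the pure small spheres. Then

$$
P_0=\gamma^{-3}\sum_k\beta_k(\gamma s)^k,\qquad w=\gamma^{-3}\sum_k\omega_k(\gamma s)^k, \tag{7}
$$

where $|\beta_k|,|\omega_k|\le C^k$ and, for fixed $k$, $\omega_k=\beta_k+O(\gamma)$. The first coefficients are

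$$
\beta_1=1,\quad\beta_2=-4,\quad\omega_1=(1+\gamma)^3,\quad\omega_2=-4\left(1+\tfrac{33}{8}\gamma\right)+O(\gamma^2). \tag{8}
$$

For the last one, a pair at separation $d$ meets the ball for a set of translations of volume $1+3\gamma+3d/2+O(\gamma^2)$, and the mean of $d$ is $3\gamma/4$.

Call a cluster *short* if $k\le5$ and *long* otherwise. Three large centers cannot lie in a ball of radius less than $1/\sqrt3$, so a short cluster meets at most two exclusion balls. Apart from a one-body term, short clusters therefore generate exactly a pair potential $U(r)$. Here $-U$ is the measure of those that meet both balls. It vanishes for $r\ge1+5\gamma$, and for $r\ge1$

$$
-U(r)=\frac{3s}{2}\Big(1-\frac{r-1}{\gamma}\Big)_+^2+O(\gamma|s|+\gamma|s|^2). \tag{9}
$$

The main term comes from $k=1$ and is the Asakura–Oosawa potential [13]. The terms with $k\ge2$ are bounded by Eq. (6) with $|S|=O(\gamma^2)$.

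Call two large spheres *bonded* if their distance is less than $1+5\gamma$. An *aggregate* is a set of nonoverlapping large spheres connected by bonds. Let $Z_j(s)$ be $1/j!$ times the integral of $\prod_{\rm bonds}e^{-U}$ over aggregates of $j$ spheres, with one center fixed. Let $\bar Z_j(s)$ be the same integral with $|e^{-U}|$.

**Lemma 1.** *There is an absolute constant $c_1>0$ with the following property. Let $\Delta$ be a disc whose points are $O(L)$, and let $\lambda\ge1$. Suppose that $\bar Z_j(s)\le\lambda^{j-1}$ for all $j$ and all $s$ within distance $1$ of $\Delta$. Then $F^{\rm ex}$ is analytic for $|\eta_1|\le c_1/\lambda$ and $y\in\Delta$, and*

$$
F=F_{\rm ref}+\int_0^1R(\eta_1,s_\tau)\,d\tau,\qquad P=\gamma^{-2}y\,[1+O(\gamma L)]+O(1). \tag{10}
$$

*Here $R$ is analytic, $|R|\le C\lambda|\eta_1|^2$ with $C$ absolute, and $s_\tau=y[1+O(\gamma+\gamma|y|)]$. The function $F_{\rm ref}$ depends only on $P_0$ and $w$. The same holds for the model obtained by deleting all aggregates above a given size.*

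*Proof.* Expand the exponential of the measure of the long clusters that avoid all exclusion balls. The partition function becomes that of a hard-core gas of two kinds of objects, aggregates and long clusters. Two aggregates are incompatible if they have centers closer than $1+5\gamma$. A long cluster is incompatible with an aggregate if it meets one of its exclusion balls. Long clusters are mutually compatible. Each large sphere carries the factor $z_1e^{-w_{\rm short}}=\xi[1+o(1)]$, where $\xi=z_1e^{-w}$.

We use the Kotecký–Preiss criterion in the form of Theorem 1 of Ref. [14]. Write $|X|$ for the number of points of an object, and $\mu$ for the measure that gives the weights. Suppose that for every $X$ the integral of $e^{|X'|}d|\mu|(X')$ over objects incompatible with $X$ is at most $|X|$. Then the expansion of the logarithm converges absolutely, and the terms containing $X$ sum to at most $e^{|X|}d|\mu|(X)$ in absolute value.

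Incompatible objects have points within distance $2$ of each other. By Eq. (6), it therefore suffices that

$$
64\sum_jj\,(2e|\xi|)^j\lambda^{j-1}+O(\gamma^3|s|^6)\le1 .
$$

This holds for $|\xi|\le c_0/\lambda$, with $c_0$ absolute. The terms with no large sphere complete $P_0$, and those with exactly one sum to $\xi$. Thus

$$
P=P_0(s)+\Pi(\xi,s),\qquad \Pi=\xi+O(\lambda\xi^2).
$$

The equation $\eta_1=\xi\,\partial_\xi\Pi$ can now be inverted for $|\eta_1|\le c_1/\lambda$. Define $R=\eta_1\ln(\xi/\eta_1)+\eta_1-\Pi$, which is $O(\lambda\eta_1^2)$. The Legendre transform $F$ is the stationary value in $s$, at $\tau=1$, of

$$
\eta_1(\ln\eta_1-1)+\eta_1w(s)-P_0(s)+\tau R(\eta_1,s)+\rho_2\ln(\gamma^{-2}s). \tag{11}
$$

Let $F_{\rm ref}$ be the stationary value at $\tau=0$. By Eq. (7) and Cauchy's estimate for $\partial_sR$, stationarity reads

$$
u=s\,[1-\eta_1+O(\gamma+\gamma|s|)]. \tag{12}
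$$

Rouché's theorem gives a unique solution $s_\tau$ with $|s_\tau-y|<1/2$. It is analytic in $(\eta_1,u)$ and has the stated form. The $\tau$-derivative of the stationary value is $R(\eta_1,s_\tau)$, which proves Eq. (10). ∎

We first use this to compare the exact coefficients with those of the PY compressibility free energy,

$$
\gamma^3F^{\rm ex}_{\rm PY}=-(\gamma^3\eta_1+\eta_2)\ln(1-\eta)+\frac{3(\gamma^2\eta_1+\eta_2)(\gamma\eta_1+\eta_2)}{1-\eta}+\frac{3(\gamma\eta_1+\eta_2)^3}{2(1-\eta)^2}. \tag{13}
$$

**Lemma 2.** *Write $F-F_{\rm PY}=\sum d_{mn}\eta_1^mu^n$. Then $d_{m0}$ is independent of $\gamma$, and $d_{mn}=O(\gamma)$ for $n\ge1$. For $n\ge4$ and $m\le2$, $d_{mn}$ equals, up to $O(\gamma^2)$, the corresponding coefficient of*

$$
\gamma\,\frac{(b_4-19)\,u^4}{3(1-\eta_1)^3}-\gamma\,\eta_1^2\sum_{n\ge1}A_nu^n. \tag{14}
$$

*Proof.* By Eqs. (7) and (11), $\gamma^3F_{\rm ref}^{\rm ex}=\sum_{n\ge1}\varphi_n(\eta_1)\eta_2^n$, and this series converges uniformly in a fixed polydisc. Using Eq. (8),

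$$
\varphi_1=-\ln(1-\eta_1\omega_1)=-\ln(1-\eta_1)+\frac{3(\gamma+\gamma^2)\eta_1}{1-\eta_1}+\frac{9\gamma^2\eta_1^2}{2(1-\eta_1)^2}+O(\gamma^3),
$$

$$
\varphi_2=-\frac{\beta_2-\eta_1\omega_2}{(1-\eta_1\omega_1)^2}=\frac4{1-\eta_1}+\frac{15\gamma\eta_1}{2(1-\eta_1)^2}+O(\gamma^2).
$$

Replacing $\omega_k$ by $\beta_k$ gives a pure fluid in the free volume $1-\eta_1$. Hence $\varphi_n=b_n(n-1)^{-1}(1-\eta_1)^{1-n}+O(\gamma)$ for $n\ge3$.

Expanding Eq. (13) in $\eta_2$ gives the same three formulas, to the same accuracy, with $b_3,b_4,\ldots$ replaced by their PY values $10,19,\ldots$. Now put $\eta_2=\gamma u$. The coefficient of $u^n$ in $F_{\rm ref}-F_{\rm PY}$ is $O(\gamma)$ for $n=1,2,3$ and $O(\gamma^2)$ for $n\ge5$. For $n=4$ it is given by the first term of Eq. (14), up to $O(\gamma^2)$.

Next take $\Delta=\{|y|\le2\}$. The potential $U$ is then bounded, and summing over spanning trees gives $\bar Z_j\le(C\gamma)^{j-1}$. So Lemma 1 applies with $\lambda=1$. It still applies if the weights of all objects other than single large spheres are multiplied by a complex number $\vartheta$ with $|\vartheta|\le c/\gamma$. At $\vartheta=0$ the function $R$ does not depend on $s$. The Schwarz lemma in $\vartheta$ therefore gives $R(\eta_1,s)-R(\eta_1,0)=O(\gamma)$, and so $\partial_sR=O(\gamma)$. Consequently

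$$
F=F_{\rm ref}+R(\eta_1,y)+O(\gamma^2).
$$

The function $R(\eta_1,0)$ is the excess free energy of the pure large spheres. The expansion of $R$ in $\eta_1$ starts at second order, with the effective second virial coefficient. Long clusters contribute $O(\gamma^3)$ to it, so by Eq. (9) it equals

$$
4-12\int_1^\infty(e^{-U}-1)r^2dr+O(\gamma^3)=4-\gamma\sum_{n\ge1}A_ns^n+O(\gamma^2). \tag{15}
$$

Cauchy's estimates on a fixed polydisc in $(\eta_1,u)$ complete the proof. ∎

The signs of the higher virial coefficients follow at once. All coefficients of $F_{\rm PY}$ and $F_{\rm ref}$ in $(\eta_1,\eta_2)$ are $O(\gamma^{-3})$, and $F-F_{\rm ref}=O(\eta_1^2)$. So for $N\ge7$,

$$
c_{2,N-2}=-A_{N-2}\,\gamma^{3-N}[1+O(\gamma)], \tag{16}
$$

while every other $c_{mn}$ with $m+n=N$ is $O(\gamma^{4-N})$. *For every $N\ge7$ and every fixed ratio $\eta_1/\eta_2\in(0,\infty)$, the virial coefficient $B_N$ is negative when $\gamma$ is small enough.* No equation of state with bounded $\gamma^3c_{mn}$ can reproduce Eq. (16).

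Plain truncation at fixed order is governed by a different effect, the point-particle mechanism of Ref. [9]. As $\gamma\to0$ at fixed $\rho_2$, $F_N^{\rm ex}$ tends to a function of $\eta_1$ plus $\rho_2\Lambda(\eta_1)$, where $\Lambda=\sum_{j=1}^{N-1}\eta_1^j/j$. Then $\det H$ tends to $\chi_N-\eta_1\rho_2(\Lambda'^2-\Lambda'')$. Comparing coefficients shows that $\Lambda'^2>\Lambda''$ for $\eta_1>0$. Thus for $a=0$ the pressure $p_N^*$ stays bounded. The PY factor removes this instability and exposes the one in Eq. (4).

*Proof of Theorem 1.* Since $(1-\eta)^3P_{\rm PY}$ is a cubic polynomial, Eq. (2) with $a=3$ reproduces $F_{\rm PY}$ exactly. The operation (2) is linear, so

$$
E:=F_N-F_{\rm PY}=\sum_{2\le m+n\le N}d_{mn}\,\eta_1^mu^n\,\psi_{m+n}(\eta),
$$

$$
\psi_j(\eta)=(j-1)\int_0^1\tau^{j-2}\,\frac{T_{N-j}[(1-\tau\eta)^3]}{(1-\tau\eta)^3}\,d\tau .
$$

Put $y=\gamma^{-1/\ell}Y$ and keep $Y$ bounded, so that $\eta-\eta_1\to0$. By Lemma 2, the terms with $1\le n<\ell$ are $O(\gamma^{1-n/\ell})$ and vanish in the limit. The terms with $n>\ell$ have $m\le1$ and $n\ge5$. They are $O(\gamma^{2-N/\ell})$ and also vanish, because $N/\ell\le3/2$. The terms with $n=\ell$ have $m\le2$ and are given by Eq. (14).

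The second term of Eq. (14) contributes when $N\ge6$. It comes with $\psi_N$ and produces the first line of Eq. (3).

The first term of Eq. (14) contributes when $N\le6$. Its pressure is $\gamma(b_4-19)u^4/(1-\eta_1)^4$. In the limit, Eq. (2) multiplies this pressure by $1-\eta_1^{N-3}$. The integral in Eq. (2) then gives a term linear in $\eta_1$ at fixed $Y$, together with the second line of Eq. (3). Altogether,

$$
E\to E_0(\eta_1)+\mathbf 1_{N\le6}\,\tfrac13(b_4-19)Y^4(1-\eta_1)-Y^\ell G_N(\eta_1), \tag{17}
$$

where $E_0$ collects the terms with $n=0$. As $E$ is a finite sum of smooth terms, the convergence is uniform, together with all derivatives in $\eta_1$ and $\gamma^{1/\ell}u$.

In this region $H_{22}\to1$. Stability is therefore decided by the sign of $\det H/H_{22}=\eta_1K$, where $K=F_{11}-F_{1u}^2/F_{uu}$ and subscripts denote derivatives in $\eta_1$ and $u$. For the PY free energy it is known that $\det H=(1+2\eta)^2/(1-\eta)^4$ [1,15]. Equation (13) also gives

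$$
F_{{\rm PY},uu}=\gamma^{-2}u^{-1}[1+o(1)],\qquad q:=F_{{\rm PY},1u}/F_{{\rm PY},uu}=y\,[1+o(1)].
$$

Writing the Hessian in the basis $(1,-q)$, $(0,1)$, we obtain

$$
K_N=K_{\rm PY}+\big(E_{11}-2qE_{1u}+q^2E_{uu}\big)-\frac{(E_{1u}-qE_{uu})^2}{F_{{\rm PY},uu}+E_{uu}} .
$$

The last term tends to zero. The middle one tends to the second derivative of Eq. (17) along the straight line $u=(1-\eta_1)y$ of constant $Y$. At $Y=0$ we have $\eta_1K_N=\chi_N$. Hence, uniformly,

$$
\det H/H_{22}\to\chi_N(\eta_1)-Y^\ell\,\eta_1G_N''(\eta_1). \tag{18}
$$

We check that $M_N>0$. For $N\ge6$, $G_N''(0)=2A_{N-2}>0$. For $N=4$, $G_4''(0)=2(19-b_4)/5>0$. For $N=5$, Euler's transformation gives

$$
G_5=-\frac{19-b_4}{5}\,\eta^2(1-\eta)\,{}_2F_1(1,2;6;\eta)=-\frac{19-b_4}{5}\Big(\eta^2-\tfrac23\eta^3-\tfrac4{21}\eta^4-\cdots\Big).
$$

All omitted coefficients in the bracket are negative, so $G_5''(1/2)>0$.

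The limit (18) is positive for all $\eta_1$ if $Y<M_N^{-1/\ell}$, and negative for some $\eta_1$ if $Y>M_N^{-1/\ell}$. Moreover, $Y$ increases under compression, and $P_N=\gamma^{-2}y[1+o(1)]+O(1)$. This proves Eq. (4).

If the maximizer $\hat\eta$ is unique and interior, the lowest spinodal state is also interior, and $\eta_1\to\hat\eta$ there. Near this state $\partial P_N/\partial\rho>0$, so the Gibbs free energy per particle $g$ is smooth in pressure and composition. On the isobar through it, $\partial_x^2g$ is nonnegative and vanishes at $x_c$. Hence $\partial_x^3g=0$ as well. Finally, $\rho_2\sim(1-\eta_1)P_N$ gives the limit of $x_cp_N^*$. ∎

At high order, aggregates of every size enter. Compact aggregates are known to destabilize sticky spheres [16] and to govern low-temperature Mayer series [17]. What we need is a sharp bound on their entropy that is uniform in their size. Let $V_{jk}$ be the integral defining $Z_j$, with unit weight and restricted to aggregates with $k$ bonds.

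**Lemma 3.** *For every $t\in(0,1/2)$ there is a constant $C$ such that, for small $\gamma$ and all $j\ge2$ and $k$,*

$$
V_{jk}\le C^j\gamma^{tk}. \tag{19}
$$

*Moreover, $V_{jk}=0$ unless $tk\le3j-5$.*

*Proof.* Consider $D$ unit vectors with mutual angles at least $\pi/3$. Then $D\le12$ [18], and at most eight of them lie in any open hemisphere [19]. Let $\mathbf e$ be a uniformly random direction, and let $i$ count the vectors with negative component along $\mathbf e$. Define a score by $h(i)=0,1,2,5/2$ for $i=0,1,2,3$, and $h(i)=3$ for $i\ge4$. We claim that

$$
2\langle h(i)\rangle=\langle h(i)+h(D-i)\rangle\ge D/2. \tag{20}
$$

Almost surely both $i$ and $D-i$ are at most $8$. For $D\le6$ and for $D\ge10$, this gives $h(i)+h(D-i)\ge D/2$ without averaging. For $D=7,8,9$, each allowed value of $i$ satisfies

$$
h(i)+h(D-i)\ge\tfrac{14}5+\tfrac3{20}\,i(D-i).
$$

A random plane through the origin separates each pair with probability at least $1/3$, so $\langle i(D-i)\rangle\ge D(D-1)/6$. The three averages are therefore at least $3.85$, $4.2$ and $4.6$. This proves Eq. (20).

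Four of the vectors that lie in an open hemisphere span three dimensions, since an open half circle holds at most three. Modify the score by awarding $3$ only if some triple of the $i\ge4$ vectors has $|\det|>\theta$, and $5/2$ otherwise. For some $\theta>0$, the mean modified score is at least $tD/2$ whenever the mutual angles are at least $\pi/3-\theta$. Otherwise a convergent sequence of counterexamples with $\theta\to0$ would contradict Eq. (20), by Fatou's lemma.

Apply this to the bond directions at each sphere of an aggregate. The degrees add up to $2k$, so for some generic $\mathbf e$ the total score is at least $tk$. Order the spheres along $\mathbf e$. The score of a sphere then depends only on its bonds to earlier spheres. The first two scores are at most $0$ and $1$, whence $tk\le3j-5$.

Given the earlier centers, a sphere of score $h$ is confined to a volume $O(\gamma^h)$. One bond confines it to a shell of volume $O(\gamma)$. Two bonds give $O(\gamma^2)$, as bipolar coordinates show. Three neighbors form a uniformly nondegenerate triangle, because they are mutually separated and lie near a unit sphere. Differences of squared distances then fix the two coordinates in their plane within $O(\gamma)$. The square of the normal coordinate is in turn fixed within $O(\gamma)$. This gives $O(\gamma^{5/2})$ in general. It gives $O(\gamma^3)$ when $|\det|>\theta$, for then the normal coordinate is bounded away from zero.

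Finally, divide space into cubes of side $1/2$, each of which holds at most one center. By translation invariance, $V_{jk}$ is at most a constant times the measure of the unlabeled aggregates with a center in a given cube. There are at most $C^j$ choices of occupied cubes, bonds, bond orientations, scores, and neighbors realizing those scores. For each choice, integrate in reverse order along the acyclic orientation. The result is at most $C^j\gamma^{tk}$. ∎

*Proof of Theorem 2(i).* Fix $t<t'<t''<1/2$. For $|s|\le2t'L/3+1$, Eq. (9) gives $|e^{-U}|\le C\gamma^{-t'}$. By Lemma 3,

$$
\bar Z_j\le C^j\sum_{k\ge j-1}(C\gamma^{t''-t'})^k\le1\qquad(j\ge2).
$$

Thus Lemma 1 applies with $\lambda=1$ and $\Delta=\{|y|\le2t'L/3\}$. By Cauchy's estimate, we can choose an absolute $\eta_0\le\min(c_1,1)/4$ such that $|\eta_1\partial_{\eta_1}^2R|\le1/2$ for $0\le\eta_1\le\eta_0$. Define

$$
\Omega_t=\{0\le\eta_1\le\eta_0,\ 0\le y\le2tL/3\}.
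$$

On $\Omega_t$, Eqs. (11) and (12) give, for the exact free energy,

$$
H_{22}=\frac{\partial\ln s}{\partial\ln u}=1+o(1),\qquad\frac{\det H}{H_{22}}=1+\eta_1\partial_{\eta_1}^2R\ge\frac12 .
$$

All entries of $H$ are bounded by a power of $1/\gamma$.

For a small fixed $\delta>0$, take any complex point $(\eta_1,u)$ within distance $\delta$ of $\Omega_t$. Its multiples by complex factors of modulus at most $1+\delta$ remain in the domain of Lemma 1. The virial series therefore converges at that point, and Cauchy's estimates give

$$
|P_N-P|+|F_N-F|=O\big(\gamma^{-3}(1+\delta)^{-N}\big). \tag{21}
$$

The same bound holds for two derivatives on $\Omega_t$. Since $N/L\to\infty$, it is smaller than every power of $\gamma$. So $F_N$ is stable throughout $\Omega_t$.

Before reaching a spinodal state with $\eta\le\eta_0$, a compression must therefore cross the line $y=2tL/3$. On that line $6P_N/\pi=[2t+o(1)]\,p_\star$, by Eqs. (10) and (21). Letting $t\uparrow1/2$ proves (i). ∎

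*Proof of Theorem 2(ii).* We show that stability at a higher pressure would bound the exact virial coefficients, and that close-packed aggregates violate this bound. Decreasing $\bar\eta$ can only raise $p_N^*$, so assume $\bar\eta\le\eta_0$. Given $t_2>\kappa/2$, choose $t_0\in(1/3,1/2)$ and $t_1$ with

$$
\frac12+\frac\zeta3<t_1<\frac{t_2-t_0}{\ln(t_2/t_0)}. \tag{22}
$$

Put $Q_i=2t_iL/(3\gamma^2)$ and $u_1=2t_1L/3$. Suppose, for a contradiction, that $p_N^*>6Q_2/\pi$ along a sequence $\gamma\to0$.

Let $\mathcal S$ be the set of states reached by compressing until $P_N=Q_2$ or $\eta=\bar\eta$. All of them are stable. For $Q=Q_0$ or $Q_2$, let $g(Q,x)$ be the minimum of $(F_N+Q)/\rho$ over the states of $\mathcal S$ with composition $x$. The $\rho$-derivative of this expression is $(P_N-Q)/\rho^2$. So the minimizer is unique, is continuous in $x$, and lies at $P_N=Q$ or at $\eta=\bar\eta$.

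Near the minimizer, stability makes $(F_N+Q)/\rho$ jointly convex in $(1/\rho,x)$. The constraint $\eta\le\bar\eta$ is linear in these variables. Hence $g(Q,\cdot)$ is locally convex, and therefore convex on $[0,1]$. The two pure fluids give $g(Q_2,0)=\ln Q_2+o(1)$ and $g(Q_2,1)\le Q_2/\bar\eta+O(1)$. For $x\le c/Q_2$, convexity then yields

$$
g(Q_2,x)\le\ln Q_2+c/\bar\eta+o(1).
$$

The minimizer for $Q_0$ lies in $\Omega_t$ for any $t\in(t_0,1/2)$. There $F_{\rm ref}^{\rm ex}\ge0$, by the formulas for $\varphi_1$ and $\varphi_2$. Thus $F_N^{\rm ex}\ge-C$ by Eqs. (10) and (21). Minimizing the ideal part over $\rho$ gives, for the same $x$,

$$
g(Q_0,x)\ge\ln(Q_0-C)+x\ln x+(1-x)\ln(1-x)=\ln Q_0-o(1).
$$

Let $\rho(x)$ be the largest density in $\mathcal S$ at composition $x$. It is the minimizer for $Q_2$, and using it as a trial state for $Q_0$ gives

$$
\frac{Q_2-Q_0}{\rho(x)}\le g(Q_2,x)-g(Q_0,x)\le\ln\frac{t_2}{t_0}+\frac c{\bar\eta}+o(1).
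$$

By Eq. (22), we can fix $c>0$ so small that $\rho(x)>Q_1+1$ for all $x\le c/Q_2$.

Now consider the rectangle $0\le\eta_1\le c'$, $0\le u\le u_1$, where $c'=\min(\eta_0,c/(4t_2))$. Its points with $u\ge L/6$ have $x\le c/Q_2$ and $\rho\le Q_1+1$, so they lie in $\mathcal S$. Its other points lie in $\Omega_{t_0}$. Hence $|P_N|\le Q_2$ on the whole rectangle.

At fixed $u$, $(1-\eta)^aP_N$ is a polynomial in $\eta_1$ of degree at most $N$. By Markov's inequality, each differentiation increases its maximum on $[0,c']$ by a factor of at most $2N^2/c'$. For fixed $m$, its coefficient of $\eta_1^m$ is thus $O(Q_2N^{2m})$.

This bound passes to the exact pressure. For $|s|\le3u_1+1$, each bond weight is bounded by a power of $1/\gamma$. So Lemma 1 applies on $\{|y|\le3u_1\}$ with $\lambda=\gamma^{-C}$. The coefficient of $\eta_1^m$ in $(1-\eta)^aP$ is therefore analytic and $O(\gamma^{-3-Cm})$ for $|u|\le2u_1$. Truncating it at degree $N-m$ changes it on $[0,u_1]$ by $O(\gamma^{-3-Cm}2^{-N})=o(1)$.

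Let $P^{(m)}(u)$ and $f_m(u)$ be the coefficients of $\eta_1^m$ in $P$ and $F^{\rm ex}$. We have shown that $P^{(m)}=O(Q_2N^{2m})$ on $[0,u_1]$. For each fixed $m\ge2$ it follows that

$$
|f_m(u_1)|=\Big|\int_0^1\tau^{m-2}P^{(m)}(\tau u_1)\,d\tau\Big|\le\gamma^{-2-2\zeta m-o(1)}. \tag{23}
$$

It remains to find an $m$ for which Eq. (23) fails. Pass to a subsequence along which $e_j=\lim L^{-1}\ln Z_j(u_1)$ exists for every $j$. Put $\alpha=6t_1-3$, so that $\alpha>2\zeta$. Lemma 3 with $t\uparrow1/2$ gives

$$
e_j\le(t_1-\tfrac12)(6j-10)<\alpha(j-1)\qquad(j\ge2).
$$

For a lower bound, take a connected fragment of the face-centered cubic lattice with $j$ sites and $k$ nearest-neighbor pairs. Give it spacing $1+2\delta\gamma$, and let each center move by less than $\delta\gamma$. By Eq. (9), letting $\delta\downarrow0$ after $\gamma\to0$, we get $e_j\ge t_1k-3(j-1)$. Large cubic fragments have $k/j\to6$.

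So the ratios $e_j/(j-1)$ have supremum $\alpha$, and it is not attained. We can therefore choose $m$ and $\alpha'>0$ such that

$$
\max_{2\le j<m}\frac{e_j}{j-1}<\alpha'<\frac{e_m}{m-1},\qquad e_m>2\zeta m+3. \tag{24}
$$

Delete all aggregates of $m$ or more spheres. For $|s-u_1|\le2$, Eq. (9) gives $\bar Z_j(s)\le C_jZ_j(u_1)$. Thus Lemma 1 applies to the reduced model with $\Delta=\{|y-u_1|\le1\}$ and $\lambda=\gamma^{-\alpha'}$. At $u=u_1$, the condition $|\eta_1|\le c_1/\lambda$ ensures that $y\in\Delta$. By Cauchy's estimate, the coefficient of $\eta_1^m$ in the reduced free energy is $O(\lambda^{m-1})$, plus $O(\gamma^{-2}L)$ from $F_{\rm ref}$.

Restoring the deleted aggregates changes $\Pi$ by $Z_m(s)[1+o(1)]\xi^m+O(\xi^{m+1})$ for real $s$. The factor $1+o(1)$ accounts for the long clusters. As $F$ is a stationary value, its coefficient of $\eta_1^m$ changes by $-Z_m(s)[1+o(1)]$. Here $s$ is evaluated at $\eta_1=0$, where $s=u_1+o(1)$. Hence

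$$
f_m(u_1)=-\gamma^{-e_m+o(1)}+O(\gamma^{-\alpha'(m-1)})+O(\gamma^{-2}L).
$$

By Eq. (24) the first term dominates, and it contradicts Eq. (23). Therefore $\limsup p_N^*/p_\star\le2t_2$, and letting $t_2\downarrow\kappa/2$ proves (ii). ∎

These results account for the opposite drifts of the two schemes at large asymmetry. At fixed order, plain truncation gives a bounded pressure, far below $p_\star$. PY rescaling gives a pressure far above $p_\star$, with an exponent $2+1/(N-2)$ that decreases toward $2$ from the sixth order on. At fourth and fifth order, its leading instability comes entirely from truncating the free-volume term proportional to $b_4-19$. That term would not affect stability at leading order if it were kept whole. At high order the two schemes meet at $p_\star$. Theorem 2(ii) also shows that the nearly quadratic growth with $N$ noted in Ref. [9] cannot hold uniformly in $\gamma$: at $N\approx\gamma^{-2}$ the pressure is still $O(\gamma^{-2}L)$.

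The value of $p_\star$ has a simple interpretation. At reduced pressure $2tp_\star$ the depletion well has depth $tL$. A sphere in a close-packed aggregate gains $6tL$ from its bonds and loses $3L$ of entropy, and these balance at $t=1/2$. The effective second virial coefficient changes by order one only at $t=1$, which is where fluid–fluid criticality is expected [4]. The high-order instability thus occurs at half that pressure and reflects crystalline aggregation, in line with the metastability found in Ref. [3].

In conclusion, the influence of the PY factor on the predicted demixing can be computed at each fixed order as $\gamma\to0$, and at low packing fractions it disappears when $L\ll N\le\gamma^{-o(1)}$. The results are asymptotic, and the corrections to Eq. (4) are expected to be large at $\gamma=0.1$. The lower bound in Theorem 2 is limited to $\eta\le\eta_0$, since extending it would require control of the pure hard-sphere series at higher densities. We have not treated the limit $N\to\infty$ at fixed $\gamma$, nor proved that the exact free energy has a singularity.
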